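\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\lev}{lev}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\P{\mathcal P}
\def\T{\mathcal T}
\def\V{\mathcal V}
\def\Nb{\overline{\mathbb N}}
\def\ol{\overline}

\begin{document}

\title[The homeomorphism problem for finitely ramified fractals]{On the homeomorphism problem for finitely ramified fractals and generalized Sierpi\'nski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80; Secondary 54F50, 03B25}
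\keywords{Homeomorphism problem, p.c.f.\ self-similar sets, generalized Sierpi\'nski carpets, cut points, decidability.}

\begin{abstract}
We give an algorithm which decides whether two connected post-critically finite self-similar sets are homeomorphic. It applies to every continuum generated by finitely many rules that glue cells along finite sets, and it needs neither planarity nor rigidity. We deduce that the homeomorphism problem is decidable for every pair of connected generalized Sierpi\'nski carpets, or sponges of any dimension, in which at least one member is a regular curve.
\end{abstract}

\maketitle

\section{Introduction}

When are two connected self-similar sets homeomorphic? Many such sets are specified by finitely many combinatorial data, so one may ask for a procedure that reads the answer from these data. By theorems of Whyburn~\cite{Why58} and Hata~\cite{Hat85}, a connected generalized Sierpi\'nski carpet (GSC) is homeomorphic to the standard carpet exactly when it has no local cut points. Dai, Luo, Ruan, Wang and Xiao~\cite{DLRWX} characterized this property through the sequence of Hata graphs, and Ruan, Wang and Xiao~\cite{RWX} reduced the cut point part of the characterization to a finite test. These results recognize one homeomorphism type. Among sets which do have local cut points, invariants such as the number of cut points distinguish some pairs~\cite{RW17,RWX}, and small families have been classified individually; see~\cite{RWW17} and the survey~\cite{LR25}.

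The best known fractals with many local cut points are the post-critically finite (p.c.f.) sets of Kigami~\cite{Kig01}. Some of them are rigid, in the sense that homeomorphisms respect the cells. Bandt and Retta~\cite{BR92} proved results of this kind for gaskets and related spaces, and Wen~\cite{Wen} for good fractal necklaces. Cashen and Macura~\cite{CM11} obtained a related rigidity theorem for boundaries of line patterns in free groups. There are also finite descriptions of such spaces by automata~\cite{Ban25} and, for dendrites, by sprouts~\cite{TYD26}. However, unrelated descriptions can produce the same space, and a homeomorphism need not preserve any cell. To our knowledge, no decision procedure has been available for p.c.f.\ sets in general. Nor is it clear that one should exist, since several topological questions about self-affine sets are undecidable~\cite{Dub93,JK14}.

In this paper we give such a procedure for the following larger class.

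\begin{definition}\label{def:system}
A \emph{finitely ramified system} consists of a finite set $\Sigma$ and, for every $\sigma\in\Sigma$, a non-empty compact metric space $X_\sigma$, a finite set $B_\sigma\subset X_\sigma$, and finitely many topological embeddings $\psi_e:X_{\sigma(e)}\to X_\sigma$ ($e\in\E_\sigma$, $\sigma(e)\in\Sigma$), such that:
\begin{enumerate}
\item the images of the maps $\psi_e$, $e\in\E_\sigma$, cover $X_\sigma$;
\item if $e\in\E_\sigma$ and $\psi_e(x)$ lies in $B_\sigma$ or in the image of $\psi_{e'}$ for some $e'\in\E_\sigma\setminus\{e\}$, then $x\in B_{\sigma(e)}$;
\item the largest diameter of the image of a composition $\psi_{e_1}\circ\cdots\circ\psi_{e_n}$ tends to $0$ as $n\to\infty$.
\end{enumerate}
A space $X_{\sigma_0}$ which is connected and is not a singleton is called a \emph{finitely ramified continuum}. Its \emph{presentation} consists of $\sigma_0$, the abstract finite sets $\Sigma,\E_\sigma,B_\sigma$, the map $e\mapsto\sigma(e)$, and the list of all valid identities $\psi_e(\beta)=\psi_{e'}(\beta')$ and $\psi_e(\beta)=\beta'$ with $\beta,\beta'\in\bigcup_\sigma B_\sigma$.
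\end{definition}

A connected p.c.f.\ self-similar set is an example with $|\Sigma|=1$, where $B_\sigma$ is its usual boundary~\cite[Section 1.3]{Kig01}. Other examples are the graph-directed versions of these sets and the connected limit spaces of expanding edge replacement systems~\cite{BF19}, such as the basilica Julia set. Cells may be disconnected, and points may have infinite order.

\begin{theorem}\label{thm:main}
There is an algorithm which, given presentations of two finitely ramified continua, decides whether they are homeomorphic.
\end{theorem}

We now return to carpets. Let $N\geq2$, $d\geq1$ and $\D\subset\{0,\ldots,N-1\}^d$ with $|\D|\geq2$. The attractor $F(N,\D)$ of the maps $x\mapsto(x+i)/N$, $i\in\D$, is called a \emph{sponge}. It is a GSC when $d=2$ and $|\D|<N^2$. A non-degenerate continuum is a \emph{regular curve} if each of its points has arbitrarily small neighborhoods with finite boundary. Dendrites and connected p.c.f.\ sets are examples. In the next theorem nothing is assumed about the intersections of the cells.

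\begin{theorem}\label{thm:sponge}
The following statements hold.
\begin{enumerate}
\item A connected sponge is a finitely ramified continuum if and only if it is a regular curve. In that case a presentation can be computed from $(N,\D)$.
\item There is an algorithm which decides whether an arbitrary connected sponge is homeomorphic to a given finitely ramified continuum.
\item There is an algorithm which, given two connected sponges at least one of which is a regular curve, decides whether they are homeomorphic.
\end{enumerate}
\end{theorem}

In view of~\cite{DLRWX,RWX}, the pairs of connected GSCs that remain are those in which both sets have local cut points and neither is a regular curve. We do not settle that case. We also make no claim of efficiency for our algorithms.

To prove Theorem~\ref{thm:main}, we describe a space by a \emph{scheme}, that is, a finite list of rules for cutting it into pieces. Two spaces which realize the same scheme are homeomorphic. The difficulty is to recognize a realization whose pieces bear no relation to the given cells. We call a realization \emph{sparse} if a bounded number of points can cut off only a bounded number of boundary points from their pieces. This condition is topological, and yet it allows the realization to be recorded with finitely many labels on the tree of cells of \emph{any} presentation. Rabin's theorem then applies. The main step is to show that every finitely ramified continuum has a sparse realization.

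The plan of characterizing an infinite object by a monadic sentence and then invoking Rabin's theorem is due to Thomas~\cite{Tho86} for regular words, and to Courcelle for equational graphs~\cite{Cou90} and regular join-trees~\cite{Cou17}. These results concern countable structures, and in method they are the closest to ours. The colored subtrees of Section 5 adapt the guidance systems used by Boja\'nczyk and Pilipczuk~\cite{BP16} for finite graphs.

Section 2 recalls the tools we need, and Section 3 contains observations on regular curves. Schemes are introduced in Section 4. Theorem~\ref{thm:main} is proved in Section 5, apart from the existence of sparse realizations, which occupies Section 6. Section 7 deals with sponges.

\section{Preliminary results}

\subsection{Regular curves and cells}
We use the following classical facts; see~\cite[Chapters VIII and X]{Nad92}. Every subcontinuum of a regular curve is locally connected. Connected open subsets of a locally connected continuum are arcwise connected. A non-degenerate continuum is a regular curve if and only if any two of its points can be separated by a finite set, and then the same is true of any two disjoint compact subsets.

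Let $Y=X_{\sigma_0}$ be a finitely ramified continuum. The words $u=e_1\cdots e_n$ for which $\psi_u=\psi_{e_1}\circ\cdots\circ\psi_{e_n}$ is defined and maps into $Y$ form a rooted tree $\T$. Let $X_{\sigma(u)}$ be the domain of $\psi_u$, and put $Y_u=\psi_u(X_{\sigma(u)})$ and $B_u=\psi_u(B_{\sigma(u)})$. We call $Y_u$ a \emph{cell} of level $|u|$. Condition (2) gives, by induction,
\begin{equation}\label{eq:cells}
\begin{aligned}
B_u\cap Y_v&\subset B_v &&\text{if $u$ is a prefix of $v$},\\
Y_u\cap Y_v&\subset B_u\cap B_v &&\text{if $u$ and $v$ are incomparable}.
\end{aligned}
\end{equation}
In particular $Y_v\setminus B_v$ is open. So an arc from $Y_v$ to $Y_u$ meets $B_v$ whenever $u,v$ are incomparable. The cells of level $n$ containing a given point form a neighborhood of it with finite boundary. Hence $Y$ is a regular curve.

\subsection{Monadic logic and words}
A \emph{monadic formula} on $\T$ may use the relations $v=ue$, Boolean connectives, and quantifiers over nodes and over sets of nodes. Such formulas can speak about infinite branches, labelings by a finite alphabet, finiteness of a set of nodes, and reachability along a definable relation. Since $\T$ is a regular set of words, the following is a case of Rabin's theorem.

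\begin{theorem}[\cite{Rab69}]\label{thm:rabin}
Given a presentation and a monadic sentence, one can decide whether the sentence holds on $\T$.
\end{theorem}

A \emph{countable word} is a non-empty, at most countable linear order labeled by a finite alphabet. It is \emph{regular} if it is isomorphic to a word built from single letters by finitely many of the following operations: concatenation, $v^\omega=vv\cdots$, $v^{-\omega}=\cdots vv$, and the shuffle of $v_1,\ldots,v_m$. The shuffle is obtained by coloring $\mathbb Q$ with $m$ dense colors and replacing each point of color $i$ by $v_i$. A term in these operations is a \emph{regular expression}.

\begin{theorem}[\cite{Cou78,Hei80}; see also~\cite{LM}]\label{thm:heil}
Consider a finitely branching ordered tree with labeled leaves, which has at least one leaf and only finitely many subtrees up to isomorphism. Its leaves, read from left to right, form a regular word.
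\end{theorem}

\begin{lemma}[\cite{Tho86}]\label{lem:thomas}
From a regular expression one can compute a monadic sentence, in terms of the order and the labels, which holds in a countable word if and only if that word is isomorphic to the one denoted by the expression.
\end{lemma}
\begin{proof}
We recall the induction. Letters and concatenations are immediate. For a set $A$ of positions, call the maximal intervals contained in $A$ or in its complement \emph{blocks}. For $v^{\pm\omega}$, require that for some $A$ the blocks have order type $\pm\omega$ and are all isomorphic to $v$. For a shuffle, require that the blocks are densely ordered without endpoints and can be colored with $m$ dense colors so that those of color $i$ are isomorphic to $v_i$. In these two cases a suitable $A$ consists, respectively, of every second copy, and of a dense and codense set of copies.
\end{proof}

\subsection{Automatic sets}
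Fix $N\geq2$. A subset of $\R^m$ is \emph{automatic} if there is a B\"uchi automaton, reading the coordinates in parallel, such that the set consists of the points with an accepted base $N$ expansion. Automatic sets include $\Z$ and all rational polyhedra, and they are effectively closed under first-order definitions. One can decide whether an automatic set is empty. If it is not, one can compute a rational point in it, given by an eventually periodic expansion. See~\cite{Buc62,BJW05}. These facts are needed only in Section 7.

\section{Basic observations on regions and crosscuts}

Throughout this section $Y$ is a regular curve. A \emph{region} is a non-empty connected open set $U\subset Y$ whose boundary $\partial U=\ol U\setminus U$ is finite. A \emph{link} is a region with exactly two boundary points. A family of sets is \emph{null} if for each $\varepsilon>0$ only finitely many members have diameter greater than $\varepsilon$.

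\begin{lemma}\label{lem:null}
A family of regions is null if and only if no pair of distinct points lies in infinitely many members. In particular, every disjoint family of regions is null.
\end{lemma}
\begin{proof}
Necessity is clear. Given $\varepsilon$, choose a finite set $V$ such that all components of $Y\setminus V$ have diameter less than $\varepsilon/2$. A region containing at most one point of $V$ has diameter at most $\varepsilon$. This gives sufficiency.
\end{proof}

Let $U$ be a region. For $A\subset\partial U$, the set $U\cup A$ is connected and open in the locally connected continuum $\ol U$, so it is arcwise connected. Thus any distinct $a,a'\in\partial U$ are joined by an arc with interior in $U$. We call such an arc a \emph{crosscut} of $U$. Let $E(U;a,a')$ be the set of points of $U$ which lie on every crosscut from $a$ to $a'$, and let $E(U)$ be the union of these sets over all pairs. The set $E(U;a,a')\cup\{a,a'\}$ is an intersection of arcs, hence compact. If $s\in E(U;a,a')$, then by arcwise connectedness
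\begin{equation}\label{eq:sep}
\text{no connected subset of $(U\cup\{a,a'\})\setminus\{s\}$ contains both $a$ and $a'$.}
\end{equation}

Suppose that the endpoints of an arc $\gamma$ lie outside a region $W$. Then $\gamma\cap W$ is the union of the interiors of finitely many crosscuts of $W$. Replacing them by other crosscuts with the same endpoints gives a path, whose image contains an arc with the same endpoints as $\gamma$. We call this \emph{rerouting $\gamma$ in $W$}. It shows at once that
\begin{equation}\label{eq:hered}
E(U)\cap W\subset E(W)\quad\text{for all regions }W\subset U.
\end{equation}
Note also that if a link $W\subset U$ meets $E(U;a,a')$, then every crosscut of $U$ from $a$ to $a'$ contains $\partial W$, and meets $W$ exactly in the open subarc between these two points.

\begin{lemma}\label{lem:spine}
Let $P$ be a link with $\partial P=\{a,a'\}$, and put $K(P)=E(P)\cup\partial P$. All crosscuts from $a$ to $a'$ induce the same order on $K(P)$. The boundary of a component of $P\setminus K(P)$ is a single point or a pair of consecutive points of $K(P)$, and every consecutive pair occurs.
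\end{lemma}
\begin{proof}
Fix a crosscut $\gamma$ from $a$ to $a'$. For distinct $s,s'\in E(P)$, we see from~\eqref{eq:sep} that $s$ precedes $s'$ on $\gamma$ if and only if the component of $P\setminus\{s'\}$ containing $s$ has $a$ on its boundary. This does not depend on $\gamma$. If a component $Q$ of $P\setminus K(P)$ has boundary points $p<p'$, then $\gamma[a,p]\cup Q\cup\gamma[p',a']$ is connected. By~\eqref{eq:sep}, no point of $K(P)$ lies strictly between $p$ and $p'$. Conversely, the open subarc of $\gamma$ between two consecutive points lies in a component of $P\setminus K(P)$.
\end{proof}

For a region $U$, let $Z(U)$ be the set of points of $E(U)$ which belong to no link contained in $U$. The next lemma is a relative of Whyburn's theorem that all but countably many local separating points have order two~\cite{Why42}.

\begin{lemma}\label{lem:Z}
Let $U$ be a region.
\begin{enumerate}
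\item $Z(U)\cap W\subset Z(W)$ for every region $W\subset U$.
\item $Z(U)$ is finite.
\item Every component of $U\setminus Z(U)$ which meets $E(U)$ is a link.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from~\eqref{eq:hered}. For the rest, fix distinct $a,a'\in\partial U$ and a crosscut $\gamma$ from $a$ to $a'$, and write $E=E(U;a,a')$.

Suppose that $Z(U)\cap E$ is infinite. After interchanging $a$ and $a'$ if necessary, it contains a sequence $s_1<s_2<\cdots$ along $\gamma$, with limit in $U\cup\{a'\}$. Let $W_j$ be the component of $U\setminus\{s_{j-1},s_{j+1}\}$ containing $s_j$. If $\ol{W_j}$ contained a point $p>s_{j+1}$ of $\gamma$, then $\gamma[a,s_j]\cup W_j\cup\gamma[p,a']$ would contradict~\eqref{eq:sep}. Arguing likewise on the other side, we get
\[
\ol{W_j}\cap\gamma=\gamma[s_{j-1},s_{j+1}].
\]
For $i\geq j+2$, the connected set $W_i$ therefore avoids $s_{j-1},s_{j+1}$ and contains $s_i\notin W_j$, so it is disjoint from $W_j$. By Lemma~\ref{lem:null}, the sets $W_{2j}$ shrink to $\lim s_j$. For large $j$ their closures miss $\partial U\setminus\{a'\}$, and they miss $a'$ by the displayed identity. Hence $W_{2j}$ is a link, contrary to $s_{2j}\in Z(U)$. This proves (2).

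For (3), consider two links in $U$ which meet $E$ and whose traces on $\gamma$ overlap. Their union is a link, because its boundary consists of the endpoints of the union of the traces. Let $s\in E\setminus Z(U)$. The links in $U$ containing $s$ then form a non-empty directed family $\mathcal L$. Its union $W^*$ meets $\gamma$ in an open subarc, whose endpoints $p,p'$ belong to the compact set $E\cup\{a,a'\}$.

Let $y\in\ol{W^*}\setminus\{p,p'\}$, and choose a connected open neighborhood $O$ of $y$ with $p,p'\notin\ol O$. Some $W\in\mathcal L$ meets $O$ and has both boundary points outside $O$. Then $y\in O\subset W$. Hence $W^*$ is a link with boundary $\{p,p'\}$. If $p$ belonged to $U\setminus Z(U)$, it would lie in a link $W'\subset U$, and $W^*\cup W'$ would be a member of $\mathcal L$ containing $p$. This is impossible, and the same applies to $p'$. Thus $W^*$ is the component of $U\setminus Z(U)$ containing $s$.
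\end{proof}

\section{Schemes and their realizations}

Write $\Nb=\{0,1,2,\ldots\}\cup\{\infty\}$. An \emph{ordered region} is a region together with an enumeration of its boundary.

\begin{definition}\label{def:scheme}
A \emph{scheme} consists of a finite set $T$ of \emph{types}, an integer $k(t)\geq0$ for each type, a root type $t_0$ with $k(t_0)=0$, and one rule for each $t\in T$. The rule is of one of two kinds.
\begin{enumerate}
\item[(a)] A \emph{finite rule} is an integer $q>k(t)$ and a function $\mu:T\times2^{\{1,\ldots,q\}}\to\Nb$.
\item[(b)] A \emph{chain rule}, allowed only if $k(t)=2$, is a regular expression whose letters are functions $T\to\Nb$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:real}
A \emph{realization} of a scheme in a regular curve $Y$ is a null family $\P$ of pairs $(t,P)$, where $P$ is an ordered region with $k(t)$ boundary points, such that $(t_0,Y)\in\P$ and the following holds for every $(t,P)\in\P$.

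There is a linearly ordered compact set $K$ with $\partial P\subsetneq K\subset\ol P$, called a \emph{skeleton}. The components $Q$ of $P\setminus K$, called \emph{children}, can be given types $\tau(Q)$ so that $(\tau(Q),Q)\in\P$ when $\partial Q$ is enumerated increasingly. Moreover, according to the rule of $t$:
\begin{enumerate}
\item[(a)] $K=\{a_1<\cdots<a_q\}$, the enumerated boundary of $P$ is $(a_1,\ldots,a_{k(t)})$, and for all $t'$ and $I$ exactly $\mu(t',I)$ children have type $t'$ and boundary $\{a_i:i\in I\}$.
\item[(b)] $K=K(P)$, ordered from the first boundary point to the second. There is an at most countable dense set $M\subset K$ containing $\partial P$ and the boundaries of all children, such that $M$ is isomorphic to the word of the rule. Here the label of $m\in M$ records, for each $t'$, the number of children of type $t'$ whose least boundary point is $m$.
\end{enumerate}
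\end{definition}

\begin{proposition}\label{prop:unique}
Two regular curves which realize the same scheme are homeomorphic.
\end{proposition}
\begin{proof}
Call the curves $Y,Y'$. Let $P,P'$ be members of the two realizations with the same type, and choose skeletons $K_P,K_{P'}$ and the other data as in the definition. We claim that there are an increasing homeomorphism $h_P:K_P\to K_{P'}$ respecting the enumerated boundaries, and a type-preserving bijection $Q\mapsto Q'$ of the children with $h_P(\partial Q)=\partial Q'$.

For a finite rule this is clear. For a chain rule, $K_P$ is a compact subset of an arc. The dense set $M$ contains its extreme points and, by Lemma~\ref{lem:spine}, all its consecutive pairs. So $K_P$ is the Dedekind completion of $M$, and a label-preserving order isomorphism $M\to M'$ extends to a homeomorphism $h_P$. The labels allow us to match the children with least boundary point $m$ with those with least boundary point $h_P(m)$. A second boundary point, if there is one, is the successor of the first. The claim follows.

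Starting from $(Y,Y')$, apply the claim repeatedly to matched children. This gives two isomorphic trees of regions. A region of generation $n$ has $n$ strictly larger ancestors, so by nullity the diameters in generation $n$ tend uniformly to $0$. The sets $K_P\cap P$ are pairwise disjoint, and $h_Q$ agrees on $\partial Q$ with the map of its parent. Hence the maps $h_P$ combine to a bijection $h$ between the unions of the skeletons.

A point $y$ on no skeleton lies in a unique infinite sequence $P_0\supset P_1\supset\cdots$ of our regions. Let $h(y)$ be the point of $\bigcap_n\ol{P'_n}$. If this point were on a skeleton, it would lie in $\partial P'_n$ for all large $n$. The corresponding skeleton point of $Y$ would lie in $\partial P_n$ for all large $n$, and would thus equal $y$. So $h(y)$ is on no skeleton. By symmetry $h:Y\to Y'$ is a bijection, and $h(\ol P)=\ol{P'}$ for all matched pairs.

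Suppose that $y_j\to y$ and $h(y_j)\to y'\neq h(y)$. If $\ol P$ contains infinitely many terms $y_j$, then $\ol{P'}$ contains $y'$ and $h(y)$. So there is such a $P$ of largest generation, and we may assume that all $y_j$ lie in $\ol P$. Each child of $P$ contains only finitely many terms. Put $z_j=y_j$ if $y_j\in K_P$, and otherwise let $z_j$ be a boundary point of the child containing $y_j$. By nullity, $z_j\to y$ and $h(z_j)\to y'$. This contradicts the continuity of $h_P$. Thus $h$ is a continuous bijection of compact metric spaces.
\end{proof}

\begin{definition}\label{def:sparse}
Choose a \emph{base point} $o_P\in P$ for each member of a realization. A finite set $S$ \emph{obstructs} a point $x$ \emph{via} a member $P$ if $x\in\partial P$ and every arc from $o_P$ to $x$ in $P\cup\{x\}$ meets $S$. It \emph{obstructs} $x$ if it does so via some member. The realization is \emph{$(b,C)$-sparse} if the base points can be chosen so that each set $S$ with $|S|\leq b$ obstructs at most $C$ points.
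\end{definition}

The existence of a $(b,C)$-sparse realization of a given scheme is invariant under homeomorphisms. To see why chain rules are needed, consider the dyadic subintervals of $[0,1]$ with their midpoints as base points. A single irrational point obstructs infinitely many dyadic points. A chain rule avoids this by using a whole arc as one skeleton.

\begin{proposition}\label{prop:exist}
For every finitely ramified continuum $Y$ and every $b\geq1$, there are a scheme and an integer $C$ such that the scheme has a $(b,C)$-sparse realization in $Y$.
\end{proposition}

We postpone the proof to Section 6. That proof does not have to be effective.

\section{Detecting sparse realizations in finitely many steps}

\subsection{Coding on the tree of cells}
Fix a presentation of a finitely ramified continuum $Y$. For a branch $\alpha$ of $\T$, let $\pi(\alpha)$ be the point of $\bigcap_{u\in\alpha}Y_u$. The map $\pi$ is a continuous surjection from the compact space of branches, hence a quotient map.

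\begin{lemma}\label{lem:logic}
Every statement about $Y$ built from equality, membership, and quantifiers over points, open sets and at most countable sets can be effectively translated into a monadic formula on $\T$.
\end{lemma}
\begin{proof}
Represent points by branches. To express equality, form a graph on the pairs $(u,\beta)$ with $\beta\in B_{\sigma(u)}$. Join $(ue,\beta)$ to $(ue',\beta')$ if $\psi_e(\beta)=\psi_{e'}(\beta')$, and join it to $(u,\beta')$ if $\psi_e(\beta)=\beta'$. Reachability in this graph is monadic. By~\eqref{eq:cells}, two pairs are connected if and only if they represent the same point $\psi_u(\beta)$. Also by~\eqref{eq:cells}, $\pi(\alpha)=\psi_u(\beta)$ if and only if all but finitely many nodes of $\alpha$ carry a pair connected to $(u,\beta)$. Two distinct branches have the same image exactly when both are mapped to one point of the form $\psi_u(\beta)$.

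Represent an open set $O$ by a set of nodes such that the branches meeting it are exactly those in $\pi^{-1}(O)$. Since $\pi$ is a quotient map, a set of nodes represents an open set precisely when the branches meeting it form a union of fibers.

Call $R\subset\T$ a \emph{ray set} if each node of $R$ has exactly one child in $R$. Each $u\in R$ then determines a branch and hence a point, so $R$ represents an at most countable subset of $Y$. Every such subset arises in this way. Indeed, choose one branch $\alpha_j$ for each of its points, and put into $R$ a tail of $\alpha_j$ whose nodes and their parents lie on none of $\alpha_1,\ldots,\alpha_{j-1}$.
\end{proof}

A \emph{code with $D$ colors} consists of the following data:
\begin{itemize}
\item a ray set $R$;
\item for each color $c\in\{1,\ldots,D\}$, a set of oriented edges of $\T$, with at most one edge of that color leaving each node;
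\item labels $(t;c_1,\ldots,c_{k(t)})$ on some nodes of $R$.
\end{itemize}
For each labeled node $u$ we impose the following requirements. The edges of color $c_i$ lead from $u$ along an infinite path without repetitions. This path eventually follows a branch, and so determines a point $a_i$. The points $a_i$ are distinct, and the point $o$ determined by $u\in R$ lies in a region $P$ with boundary $\{a_1,\ldots,a_{k(t)}\}$. This region is unique, being a component of the complement of its boundary. We say that $u$ \emph{describes} the pair $(t,P)$ with base point $o$. Finally, distinct labeled nodes must describe distinct pairs.

\begin{lemma}\label{lem:code}
Let $b\geq\max_\sigma|B_\sigma|$ and $C\geq1$, and let $\Delta$ be the largest degree of a node of $\T$. Every $(b,C)$-sparse realization in $Y$, with base points witnessing sparseness, is described by a code with $\Delta C$ colors.
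\end{lemma}
\begin{proof}
The realization is countable, since it is null. Let $R$ represent the set of base points. For each member choose a node $u_P$ on the ray of $o_P$, so deep that $Y_{u_P}\subset P$. These nodes can be chosen distinct. For each point $x$ on the boundary of some member, choose a branch $\alpha_x$ with $\pi(\alpha_x)=x$. Let $\T_x$ be the union, over all members with $x\in\partial P$, of the paths without repetitions that start at $u_P$ and eventually follow $\alpha_x$. This is a subtree of $\T$.

Suppose that the edge between a node $v$ and its parent belongs to $\T_x$, say to the path from $u_P$. There are two possibilities.

If $v$ is a prefix of $u_P$, then $v\notin\alpha_x$. So $o_P\in Y_v$, while $x$ lies in a cell whose node is incomparable with $v$.

Otherwise $v\in\alpha_x$, and so $x\in Y_v$. Since $x\notin Y_{u_P}$, the node $u_P$ is not a prefix of $v$ either. Thus $o_P$ lies in a cell whose node is incomparable with $v$.

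In both cases every arc from $o_P$ to $x$ meets $B_v$, so $B_v$ obstructs $x$. Consequently each edge lies in at most $C$ of the trees $\T_x$, and each node in at most $\Delta C$ of them.

List these trees by increasing length of their top nodes. If a tree meets an earlier one, the earlier one contains its top node. We can therefore color the trees successively with $\Delta C$ colors so that trees of equal color are disjoint. Orient $\T_x$ towards the end of $\alpha_x$. Label $u_P$ with the type of the member and the colors of the trees of its boundary points. This is the required code.
\end{proof}

\begin{proposition}\label{prop:decide}
Given a presentation of $Y$, a scheme, and integers $b\geq\max_\sigma|B_\sigma|$ and $C\geq1$, one can decide whether the scheme has a $(b,C)$-sparse realization in $Y$.
\end{proposition}
\begin{proof}
A code with $\Delta C$ colors is a labeling of $\T$ by a finite alphabet. By Lemma~\ref{lem:code} and Theorem~\ref{thm:rabin}, it suffices to express by a monadic formula that a labeling is a code describing a $(b,C)$-sparse realization.

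By Lemma~\ref{lem:logic}, we may speak about closures, boundaries, density and components of open sets. So the requirements on a code are monadic, as is the statement that a node describes a given pair. We can also say that exactly $m\in\Nb$ components of an open set have a given property. For $m=\infty$, ask for a countable set which has an accumulation point and whose points lie in distinct components with that property. We now go through the conditions.

\emph{Nullity.} By Lemma~\ref{lem:null}, it means that for any distinct $x,y$, only finitely many labeled nodes describe a region containing both.

\emph{The root and the rules.} Some node must describe $(t_0,Y)$. The function $\tau$ is given by a partition of $P\setminus K$ into open sets indexed by $T$. A finite rule is then expressed by quantifying over $q$ points. For a link $P$, a point $s\in P$ belongs to $E(P)$ if and only if no component of $P\setminus\{s\}$ has both points of $\partial P$ on its boundary. The order of $K(P)$ is defined as in the proof of Lemma~\ref{lem:spine}. A chain rule is expressed by quantifying over $M$ and using the sentence of Lemma~\ref{lem:thomas}, whose set variables range over subsets of the countable set $M$.

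\emph{Sparseness.} A set $S$ fails to obstruct $x\in\partial P$ via $P$ if and only if $o_P$ and $x$ lie in one component of $Y\setminus(S\cup(\partial P\setminus\{x\}))$. It remains to say that no set of at most $b$ points obstructs $C+1$ distinct points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $Y,Y'$ be the given continua, and let $b\geq1$ bound the sizes of the sets $B_\sigma$ in both presentations. Run through all pairs consisting of a scheme and an integer $C\geq1$. For each pair, use Proposition~\ref{prop:decide} to test whether the scheme has a $(b,C)$-sparse realization in $Y$. By Proposition~\ref{prop:exist}, some test succeeds. Apply the same test to $Y'$.

If it succeeds, then $Y$ and $Y'$ are homeomorphic by Proposition~\ref{prop:unique}. If it fails, they are not homeomorphic, because the property being tested is topological. \qed

\section{Proof of Proposition~\ref{prop:exist}}

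Fix a finitely ramified continuum $Y$. We first modify its subdivision, then define the scheme, and finally count obstructed points.

\subsection{Filtrations}
A \emph{filtration} is an increasing sequence $\V=(V_n)_{n\geq0}$ of finite sets, with $V_0=\varnothing$, such that the diameters of the components of $Y\setminus V_n$ tend uniformly to $0$. These components are the \emph{$n$-regions}. By Lemma~\ref{lem:null}, for each $n$ only finitely many of them have two or more boundary points.

The \emph{level} $\lev Q$ of a region $Q$ is the largest $n$ with $Q\cap V_n=\varnothing$. A region of level $n$ is \emph{basic} if $\partial Q\subset V_n$, and \emph{standard} if $\partial Q\subset V_{n+1}$. Thus the basic regions are the sets that are $m$-regions for some $m$.

An \emph{equivalence} between regions $Q,Q'$ of levels $n,n'$ is a homeomorphism $g:\ol Q\to\ol{Q'}$ such that
\[
g(\partial Q)=\partial Q'\quad\text{and}\quad g(\ol Q\cap V_{n+j})=\ol{Q'}\cap V_{n'+j}\quad\text{for all }j\geq0.
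\]
It restricts to an equivalence on every subregion, preserves basic and standard regions, and commutes with the operations $E$ and $Z$. We say that $\V$ has \emph{finite type} if the basic regions fall into finitely many equivalence classes.

A standard region $Q$ of level $n$ lies in a unique basic region $U$ of level $n$, its \emph{envelope}. It is determined by the subset $\partial Q$ of $\ol U\cap V_{n+1}$ and one point of $Q\cap V_{n+1}$. So each level has only finitely many standard regions, and the standard regions form a null family. If $\V$ has finite type, they also fall into finitely many classes, and each basic region is the envelope of a bounded number of them.

\begin{lemma}\label{lem:filtration}
There is a filtration of finite type with the following property:
\begin{equation}\label{eq:N}
\text{if $U$ is an $n$-region, every $(n+1)$-region meeting $E(U)$ is a link.}
\end{equation}
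\end{lemma}
\begin{proof}
Start with $V^0_n=\bigcup_{|u|=n}B_u$ for $n\geq1$. By~\eqref{eq:cells}, these sets increase, and each $n$-region has the form $\psi_u(U_0)$, where $|u|=n$ and $U_0$ is a component of $X_{\sigma(u)}\setminus B_{\sigma(u)}$. The set $\psi_u^{-1}(V^0_{n+j})$ depends only on $\sigma(u)$ and $j$. If the region has level $n$, then $U_0$ meets the finite set $\psi_u^{-1}(V^0_{n+1})$. So $\V^0$ is a filtration of finite type.

We use two operations on a filtration $\V$ of finite type. The first is passage to a subsequence $(V_{n\ell})_n$. A basic region for the subsequence is basic for $\V$, and its new class is determined by its old class and its old level modulo $\ell$. So finite type is preserved.

The second operation is
\[
V^Z_n=V_n\cup\bigcup\{Z(U):U\text{ is an $n$-region of }\V\}.
\]
Only regions with at least two boundary points contribute. By Lemma~\ref{lem:Z}(1),(2), $\V^Z$ is a filtration. A basic region $W$ of level $n$ for $\V^Z$ is a component of $U\setminus Z(U)$ for some $n$-region $U$ of $\V$. The region $U$ has level exactly $n$, since otherwise $U\cap V^Z_{n+1}=Z(U)$ and $W$ would miss $V^Z_{n+1}$. Only finitely many components of $U\setminus Z(U)$ meet $V^Z_{n+1}$, and equivalences between basic regions of $\V$ respect $\V^Z$. Hence $\V^Z$ has finite type.

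Put $\V'=(\V^0)^Z$. For every region $W$ we have $Z(W)\subset\bigcup_nV'_n$. Indeed, a point of $Z(W)$ outside $\bigcup_nV^0_n$ lies in an $n$-region $U\subset W$ of $\V^0$ for large $n$, and then it belongs to $Z(U)$.

Next, there is $\ell\geq1$ such that $Z(U)\subset V'_{m+\ell}$ for every $m$ and every $m$-region $U$ of $\V'$. To see this, we may assume that $|\partial U|\geq2$ and that $m$ is the least integer for which $U$ is an $m$-region. The $(m-1)$-region containing $U$ then has level $m-1$. It belongs to one of finitely many classes, and it contains only finitely many $m$-regions with at least two boundary points. The previous paragraph now gives $\ell$.

Finally, let $\V$ be the result of applying the second operation to $(V'_{n\ell})_n$. Then $V_n\subset V'_{(n+1)\ell}\subset V_{n+1}$. Let $U$ be an $n$-region of $\V$, and let $U'$ be an $(n+1)$-region meeting $E(U)$. The component $W$ of $Y\setminus V'_{(n+1)\ell}$ containing $U'$ lies in $U$. So $U'$ is a component of $W\setminus Z(W)$ which, by~\eqref{eq:hered}, meets $E(W)$. It is a link by Lemma~\ref{lem:Z}(3).
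\end{proof}

\subsection{Construction of the scheme}
Fix a filtration as in Lemma~\ref{lem:filtration}, and write $V_*=\bigcup_nV_n$. A \emph{chain} is a basic link $P$ with $E(P)\neq\varnothing$. If $\lev P=n$, the $(n+1)$-regions meeting $E(P)$ are its \emph{subchains}.

\begin{lemma}\label{lem:chain}
Let $P$ be a chain of level $n$.
\begin{enumerate}
\item There are finitely many subchains. Each subchain $P'$ is a chain, and $K(P')=K(P)\cap\ol{P'}$ is an interval of $K(P)$.
\item $E(P)$ meets $V_{n+1}$, and $K(P)\cap V_*$ is dense in $K(P)$.
\item Every component of $P\setminus K(P)$ is standard.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:N}, the subchains are links, so there are finitely many. Every crosscut of $P$ meets $\ol{P'}$ in a crosscut of $P'$. Hence $K(P')\subset K(P)$, and (1) follows from~\eqref{eq:hered}.

If there is no subchain, then $E(P)\subset V_{n+1}$. Otherwise a subchain is a proper open subset of the connected set $P$, so it has a boundary point in $P$. That point belongs to $E(P)\cap V_{n+1}$. A point of $K(P)\setminus V_*$ lies in an infinite sequence of iterated subchains, whose boundary points converge to it. This proves (2).

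A component $Q$ of $P\setminus K(P)$ which meets a subchain $P'$ is a component of $P'\setminus K(P')$. Diameters tend to $0$, so after replacing $P$ by an iterated subchain we may assume that $Q$ meets no subchain. Then $\partial Q$ meets none either. Thus $\partial Q\subset V_{n+1}$, where $n=\lev P\leq\lev Q$.
\end{proof}

We define \emph{pieces} recursively, starting with $Y$. The skeleton of a piece $P$ of level $n$ is $K(P)$ if $P$ is a chain, and $\ol P\cap V_{n+1}$ otherwise. The components of the complement of the skeleton in $P$ are again pieces, the children of $P$. By induction and Lemma~\ref{lem:chain}(3), all pieces are standard. When $P$ is not a chain, its children are $(n+1)$-regions.

Enumerate the boundary of each piece in all possible ways. Let $T$ be the finite set of classes of these ordered pieces under equivalences that respect the enumerations. Let $\P$ consist of all ordered pieces, each paired with its class. This family is null.

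For a class which does not consist of chains, choose a representative and extend the enumeration of its boundary to its skeleton. Counting children by class and boundary gives a finite rule. Equivalences show that all members of the class obey it.

Now let $P$ be an ordered piece which is a chain. Give each child its class as its type, and label $M=K(P)\cap V_*$ as in Definition~\ref{def:real}. By Lemma~\ref{lem:chain}, $M$ is dense in $K(P)$ and contains $\partial P$ and the boundaries of all children. We check that it is a regular word.

Let $P'$ be $P$ or an iterated subchain of $P$, with the inherited order. A child of $P$ with a boundary point in $P'$ is a component of $P'\setminus K(P')$. So the labeled word $M\cap P'$ is determined by $P'$ alone. It is a finite concatenation of the letters at the points of $E(P')\cap V_{\lev P'+1}$ and of the words of the subchains of $P'$. This list of letters and classes of ordered subchains depends only on the class of the ordered chain $P'$. Expanding repeatedly gives a tree as in Theorem~\ref{thm:heil}, whose leaves form the word $M\cap P$. Adding the two end letters, we see that $M$ is regular. Its isomorphism class depends only on the class of $P$, and we take any expression for it as the chain rule.

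We have defined a scheme, and $\P$ is a realization of it.

\subsection{Counting obstructed points}
For a piece $P$ of level $n$, choose $o_P\in P\cap V_{n+1}$ on its skeleton. For chains this is possible by Lemma~\ref{lem:chain}(2). Let $r$ bound the number of boundary points of a piece, and let $c$ bound the number of pieces with a given envelope.

\begin{lemma}\label{lem:single}
A single point $s$ obstructs at most $4r+1$ points.
\end{lemma}
\begin{proof}
The pieces containing $s$ form a sequence $P_0\supset P_1\supset\cdots$, finite or infinite, in which each term is a child of the preceding one. Suppose that $s$ obstructs some $x\neq s$ via a piece. That piece contains $s$, so it is some $P_i$. We show that $P_{i+4}$ does not exist. Then $x$ is a boundary point of one of the last four terms, which proves the lemma.

Assume that $P_{i+4}$ exists. The points $o_{P_i}$ and $x$ lie outside $P_{i+1}$. So $s\in E(P_{i+1})$, since otherwise an arc between them could be rerouted in $P_{i+1}$ to avoid $s$. By~\eqref{eq:hered}, $s\in E(P_j)$ for all $j>i$. None of $P_{i+1},P_{i+2},P_{i+3}$ can then be a chain, for $s$ would be on its skeleton and the sequence would end there. Since $P_{i+1}$ is not a chain, $P_{i+2}$ is basic, say of level $n$. Since $P_{i+2}$ is not a chain, $P_{i+3}$ is an $(n+1)$-region, and it meets $E(P_{i+2})$. By~\eqref{eq:N} it is a link, hence a chain. This is a contradiction.
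\end{proof}

The next lemma says that a small set blocks no more crosscuts than some single point does.

\begin{lemma}\label{lem:small}
There is $L\geq1$ with the following property. If $W'\subset W$ are basic regions and $\lev W'\geq\lev W+L$, then there is $s\in\ol W$ such that any two points joined by a crosscut of $W$ avoiding $s$ are also joined by a crosscut of $W$ avoiding $W'$.
\end{lemma}
\begin{proof}
By finite type, it suffices to treat one $W$. Let $s\in\ol W$. For each pair in $\partial W$ joined by a crosscut avoiding $s$, choose such a crosscut. Let $O_s$ be the complement of these finitely many arcs. The open sets $O_s$ cover $\ol W$. For large $L$, the diameter of $W'$ is less than a Lebesgue number of this cover, so $W'\subset O_s$ for some $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $|S|\leq b$. If $S$ obstructs a point $x\notin S$ via a piece $P$, then $P$ contains a point of $S$.

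Fix $y\in S$, and let $W_0\supsetneq W_1\supsetneq\cdots$ be all the basic regions containing $y$. Their levels increase strictly. A piece $P\ni y$ of level $n$ has some $W_i$ as its envelope. If $W_{i+1}$ exists, it is the $(n+1)$-region containing $y$. Since $\partial P\cup\{o_P\}\subset V_{n+1}$, we then have
\begin{equation}\label{eq:inside}
W_{i+1}\subset P\setminus\{o_P\}.
\end{equation}
The non-empty sets $S\cap W_i$ decrease. So the indices split into at most $b$ intervals, on each of which $S\cap W_i$ is constant. Fix such an interval $I$ and an index $j\in I$. We count the points $x\notin S$ obstructed via pieces $P\ni y$ with envelope $W_i$, where $i\in I$ and $i\leq j$.

The indices $i\geq j-L$ account for at most $(L+1)cr$ points. For $i<j-L$, let $s$ be given by Lemma~\ref{lem:small} for the pair $W_j\subset W_{j-L}$. It does not depend on $i$ or $P$. Suppose that an arc from $o_P$ to $x$ in $P\cup\{x\}$ avoids $s$. By~\eqref{eq:inside}, the region $W_{j-L}$ lies in $P$ and contains neither endpoint. Rerouting there gives an arc from $o_P$ to $x$ in $(P\cup\{x\})\setminus W_j$. This arc avoids $S$, because
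\[
S\cap P\subset S\cap W_i=S\cap W_j.
\]
Hence every point obstructed by $S$ via one of these pieces, and not in $S$, is also obstructed by $s$. By Lemma~\ref{lem:single}, there are at most $4r+1$ such points.

The resulting bound does not depend on $j$, so it holds for the whole of $I$. Summing over $I$ and $y$, we find that $S$ obstructs at most
\[
C=b+b^2\bigl((L+1)cr+4r+1\bigr)
\]
points. Thus $\P$ is $(b,C)$-sparse.
\end{proof}

\section{Generalized Sierpi\'nski carpets and sponges}

Let $F=F(N,\D)\subset\R^d$ be a connected sponge. It is locally connected~\cite{Hat85}, and it is an automatic set. In this section a level-$n$ cell is the image of $F$ under a composition of $n$ defining maps. It lies in a cube $N^{-n}([0,1]^d+z)$, and we call $z\in\Z^d$ its \emph{index}. All distances are measured in the maximum norm. The $n$-th Hata graph $\Gamma_n$ has the level-$n$ cells as vertices, two being adjacent when they meet.

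\subsection{Finite cuts}

\begin{lemma}\label{lem:auto}
For each $k$, the set of $(x,y,z_1,\ldots,z_k)\in F^{k+2}$ such that $x$ and $y$ lie in one component of $F\setminus\{z_1,\ldots,z_k\}$ is automatic. An automaton for it can be computed.
\end{lemma}
\begin{proof}
Read addresses in $\D^\infty$ of the $k+2$ points. Their prefixes of length $n$ mark $k+2$ cells. Call a level-$n$ cell \emph{far} if its index is at distance at least $2$ from the indices of the cells marked by $z_1,\ldots,z_k$. Let $G_n$ be the subgraph of $\Gamma_n$ spanned by the far cells.

The points $x,y$ lie in one component if and only if, for some $n$, their marked cells lie in one component of $G_n$. Indeed, far cells are connected and miss every $z_j$. Conversely, a path from $x$ to $y$ avoiding the $z_j$ meets only far cells when $n$ is large.

Call a cell \emph{tracked} if its index is within distance $2$ of a marked one. The state at time $n$ records:
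\begin{itemize}
\item which pairs of marked indices are within distance $4$, and their differences;
\item which indices within distance $2$ of each marked index belong to cells;
\item which pairs of far tracked cells are connected in $G_n$.
\end{itemize}
There are finitely many states. Every tracked cell of level $n+1$ has a tracked parent, and indices at distance greater than $4$ have children at distance greater than $4$. So the first two items can be updated from the next digits.

For the third item, note that children of far cells are far. Since $\Gamma_1$ is connected, the children of the cells in a component of $G_n$ span a connected subgraph of $G_{n+1}$. Children coming from different components are not adjacent. Every other vertex of $G_{n+1}$ is a child of a cell which is not far, and it is adjacent only to children of tracked cells. Finally, two cells whose indices differ by $v$ are adjacent if and only if $F\cap(F+v)\neq\varnothing$, which can be decided in advance. So the third item can be updated too. The automaton accepts once the cells marked by $x$ and $y$ are far and connected.
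\end{proof}

The set of cut points is first-order definable from the case $k=1$. This extends the decidability statement of~\cite{RWX} to all dimensions.

\begin{corollary}
The cut points of a connected sponge form an automatic set, and one can decide whether there are any.
\end{corollary}

\begin{lemma}\label{lem:finite}
If $V$ is finite, then $F\setminus V$ has finitely many components.
\end{lemma}
\begin{proof}
Unless $F\cap V=\varnothing$, each component has a point of $V$ in its closure. Suppose that $m$ components have $y\in V$ in their closures. For large $n$, each contains a point at distance $2N^{-n}$ from $y$. A level-$n$ cell through this point misses $V$, so it lies in that component. There are at most $7^d$ such cells, and hence $m\leq7^d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sponge}}

\begin{proposition}\label{prop:present}
There is a procedure which, given $(N,\D)$, halts if and only if the connected sponge $F$ is a regular curve. When it halts, it returns a presentation of $F$.
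\end{proposition}
\begin{proof}
For $q\geq1$ and $n\geq0$, put $\Lambda_n=(qN^n)^{-1}\Z^d$. Call the components of $F\setminus\Lambda_n$ the \emph{$n$-components}. A \emph{grid map} from level $n$ to level $n'$ is a map $x\mapsto N^{-n'}(N^nx+z)$ with $z\in\Z^d$. It carries $\Lambda_{n+j}$ onto $\Lambda_{n'+j}$ for every $j\geq0$.

Run through all pairs $(q,m)$. For $n\leq m+1$, compute the $n$-components as automatic sets. To do so, repeatedly choose a rational point of $F\setminus\Lambda_n$ outside the components already found, and apply Lemma~\ref{lem:auto}. This ends by Lemma~\ref{lem:finite}. Halt if each $(m+1)$-component is the image of an $n$-component with $n\leq m$ under a grid map from level $n$ to level $m+1$. Only finitely many maps need to be tested.

Suppose that the procedure halts. For every $n$-component $U$ with $n\leq m$, take $\ol U$ as a space $X_\sigma$, with $B_\sigma=\ol U\cap\Lambda_n$. It is covered by the closures of the $(n+1)$-components contained in $U$. As embeddings use the inclusions if $n<m$, and the grid maps just found if $n=m$. Add $F$ as a root space, with $B_{\sigma_0}=\varnothing$, covered by the closures of the $0$-components. Conditions (1) and (2) of Definition~\ref{def:system} hold, because the closures of distinct $(n+1)$-components meet only in $\Lambda_{n+1}\supset\Lambda_n$. The image of a composition of $j$ embeddings has diameter at most $N^{m+1-j}$, which gives (3). The required identities are computed with rational points. So we have a presentation, and in particular $F$ is a regular curve.

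Conversely, let $F$ be a regular curve. The \emph{pattern} of a level-$n$ cell is the set of $v\in\{-1,0,1\}^d$ for which its translate by $N^{-n}v$ is also a level-$n$ cell. Its \emph{halo} is the set of points of $F$ within distance $N^{-n}/2$ of its cube. If two cells have the same pattern, the grid map between them carries one halo onto the other.

Choose a reference cell for each pattern that occurs, and let $n$ be its level. By regularity, some finite set $S\subset F$ meets every arc in $F$ from the cell to a point at distance at least $N^{-n}/2$ from its cube. For a fixed number of points, this is an automatic condition by Lemma~\ref{lem:auto}. So we may take $S$ to consist of rational points. Let $q$ be a common denominator for all the reference cells.

Transporting arcs by grid maps, we see that for every $n$, each $n$-component lies in the halo of any level-$n$ cell which it meets. The $n$-components meeting a cell are therefore exactly the components of its halo minus $\Lambda_n$ that meet the cell. Hence each of them is the image, under a grid map, of a component meeting a reference cell. The test thus succeeds for this $q$ when $m$ is at least the level of every reference cell.
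\end{proof}

Say that a continuum has \emph{property $(S_k)$} if any two distinct points lie in different components of the complement of some set of at most $k$ other points. This is a topological property, and it implies regularity.

\begin{lemma}\label{lem:Sk}
Every finitely ramified continuum has property $(S_k)$ for some $k$.
\end{lemma}
\begin{proof}
Take a filtration of finite type. There are $\ell,k\geq1$ such that for every basic region $W$, say of level $n$, no $(n+\ell)$-region in $W$ has two points of $V_{n+1}$ in its closure, and $|\ol W\cap V_{n+\ell}|\leq k$.

Given $x\neq y$, choose a basic region $W$ of largest level $n$ such that $\ol W$ contains both points and $W$ contains at least one. Suppose that an arc from $x$ to $y$ avoids $(\ol W\cap V_{n+\ell})\setminus\{x,y\}$. Its interior lies in an $(n+\ell)$-region, and hence in an $(n+1)$-region $W'\subset W$. By maximality, $x,y\in\partial W'\subset V_{n+1}$. This contradicts the choice of $\ell$.
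\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sponge}]
Finitely ramified continua are regular curves, so (1) follows from Proposition~\ref{prop:present}.

For (2), let $F$ be the sponge and $Y$ the finitely ramified continuum. Property $(S_k)$ is decidable for $Y$ by Lemma~\ref{lem:logic} and Theorem~\ref{thm:rabin}, and for $F$ by Lemma~\ref{lem:auto}. By Lemma~\ref{lem:Sk}, we can find $k$ such that $Y$ has $(S_k)$. If $F$ does not have $(S_k)$, the two spaces are not homeomorphic. Otherwise $F$ is a regular curve, so we compute a presentation of it and apply Theorem~\ref{thm:main}.

For (3), run the procedure of Proposition~\ref{prop:present} on both sponges in parallel. It returns a presentation of one of them, and (2) then applies.
\end{proof}

\end{document}
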